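# Lagrangian representations of punctured-sphere groups: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falbel–Wentworth and Schaffhauser proved that the unitary representations of a punctured-sphere group which factor through Lagrangian involutions form a non-empty Lagrangian submanifold of the moduli space. We give a short proof of the whole statement, for arbitrary conjugacy classes. The hard part is non-emptiness. We obtain it by minimizing one function on a compact manifold, without parabolic bundles, wall-crossing or any convexity theorem.

## 1. The theorem

Let $G=U(n)$, with Lie algebra $\mathfrak g$ and inner product $(X,Y)=-\operatorname{tr}XY$. Fix conjugacy classes $C_1,\dots,C_l\subset G$ and put $C=C_1\times\dots\times C_l$. For $u\in C$ write
$$w_j=u_ju_{j+1}\cdots u_l,\qquad w_{l+1}=1,\qquad\text{so that}\quad u_j=w_jw_{j+1}^{-1}.$$
The representations of the fundamental group of the $l$-punctured sphere with these local monodromies form the set $\mathcal R=\{u\in C: w_1=1\}$. The moduli space is its quotient $\mathcal M=\mathcal R/G$ by conjugation.

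A *Lagrangian involution* is the orthogonal reflection in a Lagrangian subspace of $\mathbb C^n$. Complex conjugation $\sigma_0$ is an example. A representation $u$ is *Lagrangian* if $u_j=\sigma_j\sigma_{j+1}$ for Lagrangian involutions $\sigma_1,\dots,\sigma_l$, where $\sigma_{l+1}=\sigma_1$. It is *$\sigma_0$-Lagrangian* if one can take $\sigma_1=\sigma_0$. Let $\mathcal L\subset\mathcal M$ be the set of classes of Lagrangian representations.

**The involution.** Define $\beta:C\to C$ by transposing the partial products:
$$w_j(\beta u)=w_j(u)^\top .$$
Thus $\beta(u)_j=w_{j+1}^\top u_j^\top (w_{j+1}^\top)^{-1}\in C_j$, so $\beta$ is the involution of [S1]. Since $\beta(gug^{-1})=\bar g\,\beta(u)\,\bar g^{-1}$, it induces an involution $\hat\beta$ of $\mathcal M$.

**The symplectic structure.** For tangent vectors $v,v'$ to $C$, a dot denotes the derivative along $v$, and a prime marks the corresponding quantities for $v'$. Write $\dot u_j=A_ju_j-u_jA_j$ with $A_j\in\mathfrak g$. The fusion form of [AMM] is
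$$\omega(v,v')=\tfrac12\sum_{j=1}^l\big(q_j(v,v')-q_j(v',v)\big),$$
where
$$q_j(v,v')=(\operatorname{Ad}_{u_j}A_j,A_j')+(u_j^{-1}\dot u_j,\ \dot w_{j+1}'w_{j+1}^{-1}).\tag{1}$$
The space $\mathcal M$ is divided into strata $S$ according to the conjugacy class of the stabilizer. Over each stratum the projection $p:\mathcal R\to\mathcal M$ is a submersion of manifolds, and the symplectic form of $S$ is defined by $p^*\omega_S=\omega|_{p^{-1}S}$; see [AMM] and [S3, §3.1]. This definition is the only input we take from quasi-Hamiltonian geometry.

**Theorem.** *Suppose $\mathcal R\neq\emptyset$.*

* **(a)** *A representation $u$ is $\sigma_0$-Lagrangian if and only if $\beta(u)=u$.*
* **(b)** *$\mathcal L\subset\operatorname{Fix}\hat\beta$, with equality if some $C_j$ has $n$ distinct eigenvalues.*
* **(c)** *$\beta^*\omega=-\omega$, and $\hat\beta$ is anti-symplectic.*
* **(d)** *For every stratum $S$, the set $S\cap\mathcal L$ is open and closed in $S\cap\operatorname{Fix}\hat\beta$. Each of these two sets is either empty or a Lagrangian submanifold of $S$.*
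* **(e)** *$\mathcal L\ne\emptyset$.*

So $\mathcal L$ is always a non-empty Lagrangian submanifold of $\mathcal M$. When $\mathcal M$ is singular, this is meant in the stratified sense of [S3, Definition 1.1].

The theorem contains Theorems 1, 2 and 6.12 of [S1]. The eigenvalue hypothesis in (b) is the standing hypothesis of Theorem 6.12 there. An addendum in the arXiv version of [S1] asserts that it can be dropped. That assertion is false, and §5 gives a counterexample.

### Previous proofs

Falbel and Wentworth [FW] proved (e), and proved that $\mathcal L$ is Lagrangian in the irreducible stratum. Their proof of (e) starts from the description of the admissible classes by linear inequalities, which rests on the Mehta–Seshadri theorem. It then uses induction on $n$, a deformation theory for Lagrangian representations, and a wall-crossing analysis.

Schaffhauser [S1] introduced $\beta$ and proved (a)–(c), quoting (e) from [FW]. Part (c) is obtained there by induction from a fusion lemma, whose proof is a computation of several pages.

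Schaffhauser later gave a second proof of (e), valid for all compact connected groups and all genera [S2, S3]. It uses a real convexity theorem for group-valued moment maps. That theorem depends on symplectic cross-sections, local normal forms and a local-to-global principle for convexity. These are the simplest proofs we know of.

### What is new

The contribution is the proof. It uses linear algebra, calculus on manifolds, elementary topology and the simple connectivity of $SU(n)$.

For (e), we join $1$ to $u_1\cdots u_l$ by a discrete elastic string and minimize its energy among $\beta$-fixed configurations. The minimizer is then a local minimum among all configurations, and a connectedness argument forces its energy to be zero. For (c), we rewrite $\omega$ so that each summand visibly changes sign under transposition.

Several ingredients are borrowed.

* The energy is the broken-geodesic energy of Morse and Bott, in the form used by Bott, Tolman and Weitsman [BTW]. They prove in general that it is Morse in the sense of Kirwan [K]. Lemma 2(i) is a direct proof of the small part of that theory which we need.
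* Deducing connectedness from the absence of index one is Atiyah's idea [A].
* Comparing a Morse function with its restriction to a real locus goes back to Duistermaat [D]; see also [BH].
* Symmetric partial products appear in the proof of (a) in [S1].
* For free Hamiltonian actions, the analogue of the first assertion of (d) is due to Foth [F].

No result of these papers is assumed below.

## 2. Proof of (a) and (b)

Lagrangian involutions are the same as antiunitary involutions. Indeed, the $\pm1$-eigenspaces of an antiunitary involution have the form $L$ and $iL$ and are orthogonal over $\mathbb R$, which says that $L$ is Lagrangian.

Call an antiunitary map $\sigma$ a *reverser* of $u\in\mathcal R$ if $\sigma w_j\sigma^{-1}=w_j^{-1}$ for all $j$. Writing $\sigma=\sigma_0a$ with $a\in G$, this condition reads
$$aw_j=w_j^\top a\qquad\text{for all }j.\tag{2}$$
So $\sigma_0$ is a reverser exactly when $\beta(u)=u$, and a reverser exists exactly when $[u]\in\operatorname{Fix}\hat\beta$.

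For involutions $\sigma_j$ with $\sigma_1=\sigma_{l+1}=\sigma$, the equations $u_j=\sigma_j\sigma_{j+1}$ say that $\sigma_j=w_j\sigma$. The maps $w_j\sigma$ are all involutions exactly when $\sigma$ is a reverser and $\sigma^2=1$. Therefore
$$u\text{ is Lagrangian with }\sigma_1=\sigma\iff \sigma\text{ is a reverser of }u\text{ and }\sigma^2=1.\tag{3}$$
This proves (a) and the inclusion in (b).

Now suppose $u_j$ has distinct eigenvalues, and let $\sigma$ be any reverser. The antiunitary map $\rho=w_j\sigma$ satisfies
$$\rho^2=\sigma^2,\qquad \rho u_j\rho^{-1}=w_j(w_j^{-1}w_{j+1})w_j^{-1}=u_j^{-1}.$$
Being antilinear, $\rho$ therefore preserves each eigenline of $u_j$. An antiunitary map of a complex line has square $1$. Hence $\sigma^2=1$, and (3) gives (b). ∎

## 3. Proof of (c) and (d)

**Proof of (c).** Fix $j$ and abbreviate $x=w_j$, $y=w_{j+1}$, $A=A_j$. Define $B\in\mathfrak g$ by $\dot y=Ay-yB$. Since $x=u_jy$, we also have $\dot x=Ax-xB$. Substituting in (1) gives
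$$\begin{aligned}q_j(v,v')&=(\operatorname{Ad}_{u_j}A,A')+(\operatorname{Ad}_{u_j}^{-1}A-A,\ A'-\operatorname{Ad}_yB')\\
&=\big((\operatorname{Ad}_{u_j}+\operatorname{Ad}_{u_j}^{-1}-1)A,\ A'\big)+\big(A,(\operatorname{Ad}_y-\operatorname{Ad}_x)B'\big).\end{aligned}$$
The first term is symmetric in $v,v'$. So the $j$-th summand of $2\omega$ is
$$\big(A,(\operatorname{Ad}_y-\operatorname{Ad}_x)B'\big)-\big(A',(\operatorname{Ad}_y-\operatorname{Ad}_x)B\big).\tag{4}$$
The map $\beta$ replaces $(x,y,A,B)$ by $(x^\top,y^\top,-B^\top,-A^\top)$. For every $w\in G$,
$$(B^\top,\operatorname{Ad}_{w^\top}A'^\top)=(B,\operatorname{Ad}_w^{-1}A')=(A',\operatorname{Ad}_wB).$$
Thus $\beta$ exchanges the two inner products in (4), and $\beta^*\omega=-\omega$.

The involution $\hat\beta$ maps each stratum $S$ diffeomorphically onto a stratum $S'$. On $p^{-1}S$ we have $p^*\hat\beta^*\omega_{S'}=\beta^*\omega=-p^*\omega_S$. Hence $\hat\beta^*\omega_{S'}=-\omega_S$. ∎

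**Proof of (d).** Suppose $F=S\cap\operatorname{Fix}\hat\beta$ is non-empty. Then $\hat\beta$ preserves $S$, and $F$ is a submanifold whose tangent space is the $+1$-eigenspace of $d\hat\beta$. By (c), both eigenspaces of $d\hat\beta$ are isotropic. They are complementary, so both are Lagrangian.

The set $\mathcal L$ is closed because the space of Lagrangian subspaces is compact. It remains to show that $S\cap\mathcal L$ is open in $F$.

For $u\in p^{-1}F$, let $I(u)$ be the vector space of all complex matrices $a$ satisfying (2). It is stable under transposition. It contains a unitary matrix, so it is isomorphic to the commutant of $u$. Its complex dimension is therefore the dimension of the stabilizer of $u$, which is constant on $p^{-1}F$. So $I(u)$ varies continuously with $u$.

Let $u$ be Lagrangian. The condition $(\sigma_0a)^2=1$ means $a^\top=a$, so by (3) the space $I(u)$ contains a symmetric unitary matrix $a$. For $u'\in p^{-1}F$ near $u$, choose $a'\in I(u')$ near $a$. Then $b=a'+a'^\top\in I(u')$ is symmetric and invertible.

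By (2), $b^*b$ commutes with each $w_j(u')$. So the unitary matrix $s=b(b^*b)^{-1/2}$ lies in $I(u')$. Finally, $s^\top=(bb^*)^{-1/2}b=s$. By (3), $u'$ is Lagrangian. ∎

## 4. Proof of (e)

### 4.1. Local minima in the absence of index one

The *index* of a critical point is the number of negative eigenvalues of its Hessian. Critical points may be degenerate.

**Lemma 1.** *Let $f$ be continuous on a compact manifold without boundary, and smooth on $\{f<1\}$. Suppose that every critical point in $\{f<1\}$ is a local minimum or has index at least $2$. If two local minima $a,b$ are joined by a path in $\{f<1\}$, then $f(a)=f(b)$.*

*Proof.* Let $c<1$ be the infimum of the numbers $s$ for which $a$ and $b$ lie in one component $K_s$ of $\{f\le s\}$. The set $K=\bigcap_{s>c}K_s$ is a nested intersection of compact connected sets, so it is connected. It contains $a$ and $b$, and $f\le c$ on it.

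Let $Q$ be the set of points of $K$ that are local minima of $f$ with value $c$. It is open in $K$ because $f\le c$ on $K$. It is also closed: a limit of local minima is a critical point of index $0$, hence a local minimum by hypothesis. If $Q\neq\emptyset$, then $Q=K$ and we are done.

Suppose $Q=\emptyset$. Then $a$ and $b$ lie in $V=\{f<c\}$. We claim that every $x\in K$ lies in $\overline V$ and has a neighbourhood meeting only one component of $V$. This is clear if $f(x)<c$. It is also clear if $df_x\ne0$, since $f$ is then a local coordinate.

In the remaining case, $f(x)=c$ and $x$ has index at least $2$. Take coordinates $(y,z)$ centred at $x$, with $y\in\mathbb R^2$ and the Hessian negative definite in $y$. Choose a small closed disc $D$, and then a small ball $B$, so that $f$ is strictly concave in $y$ on $D\times B$ and $f<c$ on $\partial D\times B$. Then $x\in\overline V$. By concavity, from any point of $D\times B$ we can reach $\partial D\times B$ along a segment on which $f$ does not increase. Since $\partial D\times B$ is connected, the claim follows.

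The component of $V$ given by the claim is a locally constant function of $x\in K$, hence constant. So $a$ and $b$ are joined by a path in $V$. The maximum of $f$ on this path is less than $c$, contradicting the definition of $c$. ∎

### 4.2. The energy

Fix $N\ge2$, and put $m=N-1+l$ and $M=G^{N-1}\times C$. For $x=(g_1,\dots,g_{N-1},u)\in M$, set $g_0=1$ and $g_N=u_1\cdots u_l$. Define
$$f(x)=\tfrac12\sum_{k=1}^N d(g_{k-1},g_k)^2,$$
where $d$ is the bi-invariant Riemannian distance on $G$. The zeros of $f$ are the points $(1,\dots,1,u)$ with $u\in\mathcal R$.

Extend $\beta$ to $M$ by transposing each $g_k$. Give $M$ the metric induced by the embedding $x\mapsto(g_1,\dots,g_{N-1},w_1,\dots,w_l)\in G^m$. Then $\beta$ and simultaneous conjugation are isometries preserving $f$. The fixed set $M^\beta$ is a compact submanifold.

**Lemma 2.** *Let $f(x)<1$.*

* *(i) If $x$ is critical, then it is a local minimum or has index at least $2$.*
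* *(ii) If $x\in M^\beta$ is a local minimum of $f|_{M^\beta}$, then it is a local minimum of $f$.*

*Proof.* Put
$$h_k=g_kg_{k-1}^{-1}\quad(1\le k\le N),\qquad h_{N+j}=u_j^{-1}h_{N+j-1}u_j\quad(1\le j\le l).$$
On $\{f<1\}$, the eigenvalues $e^{i\theta}$ of each $h_k$ have angles $|\theta|<\sqrt2<\pi/2$. So $\xi_k=\log h_k$ is smooth there, and $f=\frac12\sum_{k\le N}\|\xi_k\|^2$.

Let $G^m$ act transitively on $M$, by left multiplication on each $g_k$ and by conjugation on each $u_j$. For $X\in\mathfrak g^m$ we claim that
$$df(X\cdot x)=\sum_{k=1}^m(X_k,\ \xi_k-\xi_{k+1}).\tag{5}$$
Indeed, for $h=e^\xi$ we have $\dot hh^{-1}=\int_0^1\operatorname{Ad}_{e^{s\xi}}\dot\xi\,ds$. So the derivative of $\frac12\|\xi\|^2$ is $(\xi,\dot hh^{-1})$. For $k<N$, the component $X_k$ produces
$$\dot h_kh_k^{-1}=X_k,\qquad \dot h_{k+1}h_{k+1}^{-1}=-\operatorname{Ad}_{h_{k+1}}X_k.$$
For $k=N-1+j$, it affects only the last term of $f$, and produces
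$$\dot h_Nh_N^{-1}=(\operatorname{Ad}_{u_1\cdots u_{j-1}}-\operatorname{Ad}_{u_1\cdots u_j})X_k.$$
In both cases we obtain the $k$-th term of (5).

Now let $x$ be critical, with Hessian $H$. By (5), all the $h_k$ equal one matrix $h$. Hence $g_k=h^k$, and $h$ commutes with every $u_j$. Differentiating (5) gives
$$v\in\ker H\iff \dot h_1=\dots=\dot h_{N+l}\ \text{ along }v.\tag{6}$$

Write matrices in blocks with respect to the eigenspaces of $h$. All components of $x$ are block diagonal. Let $G_h\subset G$ be the block diagonal subgroup, and let $\mathfrak n\subset\mathfrak g$ consist of the elements with zero diagonal blocks. Put $Z=(G_h)^m\cdot x$. Then $T_xZ$ is the space of block diagonal tangent vectors, and
$$T_xM=T_xZ\oplus(\mathfrak n^m\cdot x).$$
Let $O\subset\ker H$ be the tangent space to the orbit of $x$ under simultaneous conjugation.

*Step 1: $x$ is a local minimum of $f|_Z$.* On $Z$, each block of $h_N\cdots h_1=u_1\cdots u_l$ has constant determinant. So the sum of all the angles of $h_1,\dots,h_N$ in a given block is constant near $x$. At $x$ these angles are equal, which minimizes the sum of their squares.

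*Step 2: $\ker H\subset T_xZ+O$.* Let $v\in\ker H$, and let $\dot h$ be the common value in (6). Adding a vector of $O$ changes $\dot hh^{-1}$ by an arbitrary element of $(1-\operatorname{Ad}_h)\mathfrak g=\mathfrak n$. So we may assume that $\dot h$ is block diagonal. Then so is each $\dot g_k$, because $g_k=h_k\cdots h_1$.

Differentiating $u_jh_{N+j}=h_{N+j-1}u_j$ gives
$$[\dot u_j,h]=[\dot h,u_j].$$
The left side has zero diagonal blocks and the right side is block diagonal, so both vanish. Hence $\dot u_j$ is block diagonal, and $v\in T_xZ$.

*Step 3: if $H\ge0$, then $x$ is a local minimum.* Choose a subspace $P\subset\mathfrak n^m$ which $X\mapsto X\cdot x$ maps isomorphically onto a complement of $T_xZ+O$. By Step 2, $H$ is positive definite on this complement.

Put $\varphi(z,X)=f(e^X\cdot z)$ for $(z,X)\in Z\times P$ near $(x,0)$. The $\xi_k(z)$ are block diagonal, so (5) gives $\partial_X\varphi(z,0)=0$. Also $\partial_X^2\varphi$ is positive definite at $(x,0)$, hence nearby. Together with Step 1 this gives
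$$\varphi(z,X)\ge\varphi(z,0)=f(z)\ge f(x).$$
The map $(g,z,X)\mapsto g(e^X\cdot z)g^{-1}$ is a submersion at $(1,x,0)$, and $f$ is invariant under conjugation. So $f\ge f(x)$ near $x$.

*Step 4: conclusion.* Let $E\subset T_xM$ be the sum of the negative eigenspaces of $H$. Conjugation by $h$ is an isometry that fixes $x$ and preserves $f$. Its differential $R$ therefore preserves $E$.

Since $|\theta|<\pi/2$, the matrices $h^2$ and $h$ have the same eigenspaces. So the vectors fixed by $R^2$ are exactly those of $T_xZ$, where $H\ge0$ by Step 1. Consequently,
$$R^2\text{ fixes no non-zero vector of }E.\tag{7}$$
If $\dim E=1$, then $R=\pm1$ on $E$, contradicting (7). If $E=0$, Step 3 applies. This proves (i).

For (ii), let $x$ be a local minimum of $f|_{M^\beta}$. The gradient of $f$ at $x$ is fixed by $d\beta$, so it is tangent to $M^\beta$ and must vanish. Thus $x$ is critical and the steps above apply.

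The involution $d\beta$ preserves $E$, and $H\ge0$ on its fixed space $T_xM^\beta$. So $d\beta=-1$ on $E$. On the other hand, $h=g_1$ is symmetric, so $\beta(hyh^{-1})=h^{-1}\beta(y)h$ for all $y\in M$. Hence
$$d\beta\circ R=R^{-1}\circ d\beta.$$
It follows that $R^2=1$ on $E$. By (7), $E=0$, and Step 3 applies. ∎

### 4.3. Existence of a Lagrangian representation

Take $u\in\mathcal R$. Since $G$ is connected, there is a path $u(s)$ in $C$, $0\le s\le1$, from $u$ to a tuple of diagonal matrices. The product $w_1(s)$ starts at $1$ and has constant determinant, so it stays in $SU(n)$. Join $1$ to $w_1(1)$ by a second path, consisting of diagonal matrices in $SU(n)$. Take both paths smooth and constant near their ends.

Since $SU(n)$ is simply connected, there is a smooth map $\Gamma:[0,1]^2\to SU(n)$ with
$$\Gamma(s,0)=\Gamma(0,t)=1,\qquad \Gamma(s,1)=w_1(s),\qquad \Gamma(1,t)\text{ diagonal}.$$
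Let $\Lambda=\max\|\partial_t\Gamma\|$, and choose $N\ge2$ with $N>\Lambda^2/2$. Setting $g_k(s)=\Gamma(s,k/N)$ defines a path
$$x(s)=\big(g_1(s),\dots,g_{N-1}(s),u(s)\big)\in M.$$
It satisfies
$$f(x(s))\le\frac{\Lambda^2}{2N}<1,\qquad f(x(0))=0,\qquad x(1)\in M^\beta .$$

Let $\Omega$ be the component of $\{f<1\}$ containing this path. Let $b$ minimize $f$ on the non-empty compact set $\overline\Omega\cap M^\beta$. Since $f=1$ on $\partial\Omega$, the point $b$ lies in $\Omega$. So $b$ is a local minimum of $f|_{M^\beta}$, and by Lemma 2(ii) it is a local minimum of $f$.

By Lemma 2(i), Lemma 1 applies to $b$ and $x(0)$, and gives $f(b)=0$. Hence $b=(1,\dots,1,u')$ with $u'\in\mathcal R$ and $\beta(u')=u'$. By (a), $u'$ is Lagrangian. This proves (e) and completes the proof of the theorem. ∎

## 5. Two complements

### Equality in (b) can fail without the eigenvalue hypothesis

Let $\gamma_1,\dots,\gamma_4$ be the Dirac matrices. They are anticommuting Hermitian involutions of $\mathbb C^4$, and their sixteen ordered products form a basis of $M_4(\mathbb C)$. Take $l=5$ and
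$$(w_1,\dots,w_5)=(1,\gamma_1,\gamma_2,\gamma_3,\gamma_4),$$
and let $C_j$ be the class of $u_j=w_jw_{j+1}^{-1}$.

The transposes $\gamma_k^\top$ satisfy the same relations as the $\gamma_k$. So $\gamma_k\mapsto\gamma_k^\top$ extends to a $*$-automorphism of $M_4(\mathbb C)$, which is conjugation by a unitary matrix. Thus $[u]\in\operatorname{Fix}\hat\beta$.

If $u$ were Lagrangian, it would be conjugate to a $\sigma_0$-Lagrangian representation. By (a), we could then assume that all the $\gamma_k$ are symmetric. The ordered products of two or three distinct $\gamma_k$ would be ten linearly independent antisymmetric $4\times4$ matrices. The space of such matrices has dimension six, so $[u]\notin\mathcal L$.

The analogous phenomenon for a single matrix is studied in [GT].

### Other compact groups

The proof also gives the extension stated in [S1, §6.8]. Let $G$ be compact and connected, and let $\tau$ be an involutive automorphism that preserves the inner product and inverts a maximal torus $T$. Put $g^\top=\tau(g)^{-1}$. Form $G\rtimes\{1,\sigma_0\}$ with $\sigma_0$ acting by $\tau$, and read "antiunitary" as "in $G\sigma_0$".

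The proofs of (a), (c), the inclusion in (b), and the Lagrangian property of $\operatorname{Fix}\hat\beta$ are unchanged.

For equality in (b), assume as in [S1] that the centralizer of some $u_j$ is a maximal torus. After conjugation this torus is $T$. Both $\rho$ and $\sigma_0$ invert $u_j$, so $\rho\in T\sigma_0$. Hence $\rho^2=1$.

For (e), embed $G$ in a unitary group by $r\oplus(r\circ\tau)$, with $r$ faithful, and use the trace form, which is then $\tau$-invariant. Section 4.2 applies word for word. In §4.3, replace $SU(n)$ by $G$ and read "diagonal" as "in $T$". Since $\pi_1(T)\to\pi_1(G)$ is surjective, the path in $T$ can be chosen homotopic to $w_1(s)$ with fixed ends. So $\Gamma$ exists, and the rest is unchanged.
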